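\documentclass[11pt]{scrartcl}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kriz}{K\v{r}\'{i}\v{z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}

\title{All transitive sets are subsoluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite Euclidean set is \emph{subsoluble} if it embeds in a finite set on which a soluble group of isometries acts transitively. By a theorem of \kriz, such sets are Ramsey. Behague showed, by separate constructions, that certain sets of coordinate permutations, all but two regular polytopes, and all isosceles trapezia are subsoluble. We give a short proof of this theorem that also removes the exceptions. It rests on one lemma about commutative binary operations, which shows that every finite transitive set embeds in an orbit of the automorphism group of a binary tree.
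\end{abstract}

\section{Introduction}

Euclidean Ramsey theory, begun in~\cite{EGMRSS}, asks which finite sets $X \subset \R^d$ are \emph{Ramsey}. This means that, however many colours are allowed, every colouring of a Euclidean space of large enough dimension contains a monochromatic isometric copy of $X$. Most of the classical examples can be explained by symmetry, in the following sense.

\begin{definition}
A finite set $X \subset \R^d$ is
\begin{enumerate}
    \item \emph{transitive} if some group of isometries acts transitively on it, and \emph{soluble} if this group can be chosen to be soluble;
    \item \emph{subtransitive} if it is isometric to a subset of a transitive set, and \emph{subsoluble} if it is isometric to a subset of a soluble set. The larger set may have any dimension.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{kriz}]\label{thm:kriz}
Every soluble set, and hence every subsoluble set, is Ramsey.
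\end{theorem}

Several families were first shown to be Ramsey by arguments that did not exhibit them as subsoluble. They include simplices, isosceles trapezia~\cite{trapezia}, some of the regular polytopes~\cite{kriz,cantwell}, and the sets of coordinate permutations that Leader, Russell and Walters~\cite{LRW} obtained from their work on block sets. Karamanlis~\cite{karamanlis} proved that simplices are subsoluble, and Behague dealt with the other three families.

\begin{theorem}[\cite{behague}]\label{thm:behague}
Each of the following is subsoluble:
\begin{enumerate}
    \item for $\alpha,\beta,\gamma \in \R$ and $i,j \ge 0$, the set of coordinate permutations of the vector with $i$ entries $\alpha$, $j$ entries $\beta$ and one entry $\gamma$;
    \item the vertex set of any regular polytope other than the $120$-cell and the $600$-cell;
    \item the vertex set of any isosceles trapezium.
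\end{enumerate}
\end{theorem}

Behague's proof of the first part uses the $2$-transitive soluble group $AGL(1,p)$, and allows one further entry $\delta$. The second part runs through the classification of regular polytopes and their symmetry groups, with a separate argument for the icosahedron and a two-orbit lemma for the dodecahedron. The third is a continuity argument.

Our purpose is to prove Theorem~\ref{thm:behague} without any of these ingredients. It turns out to be easier to forget which group acts on the set.

\begin{theorem}\label{thm:main}
Every finite transitive set is isometric to a subset of a finite set on which a $2$-group of isometries acts transitively. In particular, every subtransitive set is subsoluble.
\end{theorem}

The coordinate permutations of any vector form a transitive set, and so do the vertices of any regular polytope. The first two parts of Theorem~\ref{thm:behague} are therefore special cases of Theorem~\ref{thm:main}, with no restriction on the vector or the polytope. For the third part it is enough to place a trapezium in some transitive set, which takes a few lines. Theorem~\ref{thm:main} also answers positively the questions in~\cite{behague} on transitive sets, on two-orbit actions, on the two remaining polytopes and on general coordinate permutations.

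There has been related work since~\cite{behague}. Ivan, Leader and Walters~\cite{ILW} proved that a large class of prisms are subsoluble, which gives another proof for trapezia; our treatment of trapezia is a special case of their construction. An appendix to~\cite{palvolgyi1}, produced by ChatGPT and not verified by that paper's author, treats the $120$-cell using iterated wreath products chosen for that polytope. Together, Theorems~\ref{thm:kriz} and~\ref{thm:main} show that subtransitive sets are Ramsey, as conjectured in~\cite{LRW}. This consequence is not new, as it is part of the classification of Ramsey sets in~\cite{openai}. P\'alv\"olgyi~\cite{palvolgyi2} has also announced a proof of it, found by ChatGPT, that uses elementary group theory. We have not seen that proof, and so cannot say how close it is to ours.

Some of our devices are familiar. Listing the images of a point under symmetries, padding with constant coordinates, and letting a wreath product act all occur in Behague's argument for the dodecahedron. Making identifications one at a time, while keeping the earlier ones, is in the spirit of~\cite{kriz}. The new ingredient is Lemma~\ref{lem:symmetric}, for which we know no earlier source. Our proofs use none of the results quoted above.

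\subsection{Paper Outline}

Section~\ref{sec:prelim} sets up the language of trees and polynomials. Section~\ref{sec:transitive} proves Theorem~\ref{thm:main}, and Section~\ref{sec:trapezia} completes the proof of Theorem~\ref{thm:behague}. Two questions are posed in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary trees have soluble automorphism groups}\label{sec:trees}

A \emph{binary tree} is a finite rooted tree in which every vertex is either a leaf or has two unordered children. Isomorphisms are required to preserve the root. Suppose that $T$ has branches $T_1$ and $T_2$ at its root. The automorphisms that do not exchange the branches form a subgroup $\Aut(T_1) \times \Aut(T_2)$ of index at most $2$ in $\Aut(T)$. By induction, $\Aut(T)$ is a $2$-group, and so it is soluble.

\subsection{Polynomials}

Let $M$ be a set with a binary operation $*$, not assumed to be associative. A \emph{polynomial} over $M$ in the variables $z_1,\ldots,z_n$ is a formal bracketed product of variables and elements of $M$ (the \emph{constants}), \emph{in which at least one variable occurs}. Substituting polynomials for all the variables of a polynomial gives another polynomial.

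A polynomial $p$ is \emph{symmetric on} a set $A \subseteq M$ if, for every $a \in A^n$, the value $p(a) \in M$ is unchanged by permuting the entries of $a$.

\section{Transitive sets are subsoluble}\label{sec:transitive}

Theorem~\ref{thm:main} comes from the following lemma, which says that on a finite set, symmetry in two variables can be upgraded to symmetry in any number.

\begin{lemma}\label{lem:symmetric}
Let $*$ be a commutative binary operation on a set $M$. For every $n \ge 1$ and every finite $A \subseteq M$, some polynomial over $M$ in $n$ variables is symmetric on $A$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X \subset \R^d$ be transitive, and let $\{h_1,\ldots,h_n\}$ be the group of distance-preserving permutations of $X$. Let $M$ be the set of isomorphism classes of binary trees with leaves labelled by points of $X$. Multiply two such trees by joining their roots to a new root; this operation is commutative. Regard $X$ as a subset of $M$ by identifying $x$ with the one-vertex tree labelled $x$.

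By Lemma~\ref{lem:symmetric}, there is a polynomial $p(z_1,\ldots,z_n)$ that is symmetric on $X$. If we write out each of its constants as a labelled tree, then $p$ becomes a binary tree $T$ in which every leaf carries either a variable or a point of $X$. Let $L$ be the set of leaves, and let $m \ge 1$ be the number that carry a variable. For $x \in X$, let
\[ v(x) \in X^L \subset (\R^d)^L \]
be the labelling obtained by replacing each $z_i$ with $h_i(x)$. The group $\Aut(T)$ acts isometrically on $(\R^d)^L$ by permuting the factors.

Take any $x,y \in X$. Each $h_i$ preserves distances, and $v(x)$ agrees with $v(y)$ at the leaves that carry no variable, so
\[ \|v(x)-v(y)\|^2 = m\|x-y\|^2. \]
By transitivity $y = h(x)$ for some $h$ in the group, so $(h_1(y),\ldots,h_n(y))$ is a permutation of $(h_1(x),\ldots,h_n(x))$. Hence $p$ takes the same value at these two tuples. This says that the labellings $v(x)$ and $v(y)$ of $T$ give isomorphic labelled trees. In other words, an element of $\Aut(T)$ takes $v(x)$ to $v(y)$.

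Thus $\{v(x)/\sqrt{m} : x \in X\}$ is an isometric copy of $X$ inside a single orbit of $\Aut(T)$, which is a $2$-group by Section~\ref{sec:trees}.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:symmetric}]
We use induction on $n$, for all finite sets $A$ at once. For $n=1$ take $z_1$, so assume that $n \ge 2$.

Call a tuple $F = (f_1,\ldots,f_n)$ of polynomials in $n$ variables \emph{equivariant on} $A$ if permuting the entries of any $a \in A^n$ permutes the entries of $F(a)$ in the same way. The tuple $(z_1,\ldots,z_n)$ is an example. A \emph{coincidence} of $F$ is a triple $(a,i,j)$ with $a \in A^n$ and $f_i(a) = f_j(a)$. There are only finitely many possible triples, so we may choose $F$, equivariant on $A$, with as many coincidences as possible. We claim that for each $a \in A^n$, all entries of $F(a)$ are equal. Permuting $a$ then leaves $F(a)$ unchanged, so $f_1$ is symmetric on $A$, as required.

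Suppose that the claim fails at $a$, and put $b = F(a)$. After permuting $a$, we may assume that $b_1 \ne b_2$. Choose a finite $B \subseteq M$ with $F(A^n) \subseteq B^n$. By induction there is a polynomial $q$ in $n-1$ variables that is symmetric on $B$. Define $G = (g_1,\ldots,g_n)$ by
\[ g_i(z_1,\ldots,z_n) = q(z_1,\ldots,z_{i-1},z_{i+1},\ldots,z_n) * q(z_i,b_3,\ldots,b_n), \]
where the list $b_3,\ldots,b_n$ is empty if $n=2$. The first factor contains a variable, so $g_i$ is a polynomial.

For $y \in B^n$, the symmetry of $q$ shows that $g_i(y)$ is determined by the element $y_i$ and the multiset of entries of $y$, by a rule that does not depend on $i$. Hence $G$ is equivariant on $B$, and $g_i(y) = g_j(y)$ whenever $y_i = y_j$. It follows that $G \circ F$ is equivariant on $A$ and has every coincidence that $F$ has. But
\begin{align*}
g_1(b) &= q(b_2,b_3,\ldots,b_n) * q(b_1,b_3,\ldots,b_n),\\
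g_2(b) &= q(b_1,b_3,\ldots,b_n) * q(b_2,b_3,\ldots,b_n),
\end{align*}
and these are equal because $*$ is commutative. So $G \circ F$ also has the new coincidence $(a,1,2)$, contradicting the choice of $F$.
\end{proof}

A small example shows what the constants achieve. The polynomial $(z_2 * z_3) * (z_1 * s)$ takes the value $(s*s)*(s*t)$ at all three permutations of $(s,s,t)$, although no automorphism of its tree takes the leaf $z_1$ to the leaf $z_2$ while fixing the constant leaf. Our automorphisms may exchange variable leaves with constant leaves, so they need not induce permutations of the variables. This is why the lack of highly transitive soluble groups, which limits the method of~\cite{behague}, causes no difficulty here.

\section{Isosceles trapezia are subtransitive}\label{sec:trapezia}

As usual, an isosceles trapezium is symmetric about the perpendicular bisector of its parallel sides. Its vertices can therefore be written as $(\pm a,0)$ and $(\pm b,h)$ with $a,b,h > 0$. The idea of interpolating between $a$ and $b$ and then shifting the coordinates is taken from~\cite{ILW}.

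\begin{proof}[Proof of Theorem~\ref{thm:behague}]
The sets in the first two parts are transitive, so Theorem~\ref{thm:main} applies to them.

For the third part, choose an integer $k \ge 1$ and a real number $c$ with $(b-a)^2/k + 4c^2 = h^2$; this is possible once $k$ is large. Let $a = t_0, t_1, \ldots, t_k = b$ be an arithmetic progression, and put
\[ u = (t_1,\ldots,t_k,c), \qquad w = (t_0,\ldots,t_{k-1},-c). \]
Then $\|u-w\|^2 = (b-a)^2/k + 4c^2 = h^2$, so the four points $(\pm a,u)$ and $(\pm b,w)$ of $\R^{k+2}$ form an isometric copy of the trapezium. All four are obtained from $(t_0,\ldots,t_k,c)$ by permuting coordinates and changing signs. They therefore lie in a transitive set, and Theorem~\ref{thm:main} applies once more.
\end{proof}

\section{Open questions}\label{sec:open}

The nested substitutions in Lemma~\ref{lem:symmetric} produce very large trees. For the sets that they cover, the constructions in~\cite{behague} use far fewer dimensions, and it would be good to know how much of our loss is necessary.

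\begin{question}
What is the least $D(N)$ such that every transitive set of $N$ points is isometric to a subset of a soluble set in $\R^{D(N)}$?
\end{question}

The constant leaves also make the soluble set wider than the original one. The next question is a case of a problem raised by P\'alv\"olgyi~\cite{palvolgyi1}. A positive answer would extend the main theorem of that paper, on colourings of spheres, from soluble sets to all transitive sets.

\begin{question}
Let $X$ be a transitive set of circumradius $\rho$, and let $\varepsilon > 0$. Is there a soluble set of circumradius less than $\rho + \varepsilon$ that contains a copy of $X$?
\end{question}

\end{document}
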